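\documentclass[reqno]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Cend}{Cend}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\rank}{rank}

\newcommand{\oo}[1]{\mathbin{\circ_{#1}}}
\newcommand{\lp}[1]{\mathbin{*_{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Simple conformal algebras of linear growth]{An elementary classification of simple associative conformal algebras of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{conformal algebra, Gel'fand--Kirillov dimension, Burnside theorem}

\subjclass{16S99, 16P90}

\begin{abstract}
We give a short self-contained proof of Kolesnikov's theorem that every
simple finitely generated associative conformal algebra of
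Gel'fand--Kirillov dimension one is isomorphic to some $\Cend_{N,Q}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Conformal algebras were introduced by Kac \cite{K1} to encode the singular
part of the operator product expansion. They are modules over $\Bbbk[D]$ with
a product that depends polynomially on a parameter. The simple ones that are
finitely generated over $\Bbbk[D]$ were found in \cite{DK} in the Lie case and
in \cite{K2} in the associative case.

The conformal counterpart $\Cend_N$ of the matrix algebra has infinite rank
over $\Bbbk[D]$, but its Gel'fand--Kirillov dimension, as defined by Retakh
\cite{Re}, equals one. The same holds for its left ideals $\Cend_{N,Q}$, where
$Q$ is a polynomial matrix with $\det Q\ne0$. All these algebras are simple
and finitely generated. Over an algebraically closed field of characteristic
zero there are no others.

\smallskip
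\noindent
{\bf Theorem} (Kolesnikov \cite{Ko1}).
{\em A simple finitely generated associative conformal algebra of
Gel'fand--Kirillov dimension one is isomorphic to $\Cend_{N,Q}$ for some
$N\ge1$ and some $Q$ with $\det Q\ne0$.}
\smallskip

Retakh \cite{Re} proved this for algebras with a unit. Zelmanov \cite{Z}
proved it for algebras with an idempotent, and conjectured that a finite
faithful irreducible module exists in general.

The proof in \cite{Ko1} has two parts. The first produces a finite module. It
relies on the structure theory of ordinary algebras of linear growth
\cite{SSW,SW} and on Goldie's theorem, and it treats several cases by means of
corner subalgebras and lifting of idempotents. The second part is the
classification of irreducible subalgebras of $\Cend_N$. This was conjectured in
\cite{K2}, settled in special cases in \cite{BKL}, and proved in the separate
paper \cite{Ko2} through dense subalgebras of the matrix Weyl algebra. Its key
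step was later extended to algebraic groups in \cite{Ko3}, again with the help
of the finite topology on an algebra of operators.

Here both parts are proved directly, and the only structure theorem used is
Burnside's theorem on matrix algebras. The main observation is that finitely
many right multiplications of a conformal algebra generate an ordinary algebra
that reflects its growth. A periodic word in this algebra gives a
transcendental element, and localization with respect to the polynomials in that element leads to a
finite module (Section~\ref{sec3}). The image of the algebra in $\Cend_N$ is
then found by evaluating polynomial matrices at points (Section~\ref{sec4}).
No division into cases is needed.

Several ingredients come from earlier work. Lemma~\ref{lem-word} is a part of
Bergman's proof of his gap theorem \cite[Chapter~2]{KL}, combined with the
Morse--Hedlund argument \cite{MH}. The bound on locality used in
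Proposition~\ref{prop-element} appears in \cite[Lemma~2.2]{Re} and \cite{Ro}.
The counting and stabilization of ranks in Proposition~\ref{prop-module} are
adapted from \cite[Section~3]{Ko1}. Theorem~\ref{thm-irr} is the case of the
main theorem of \cite{Ko2} in which the algebra is known to be simple and of
infinite rank, and the plan of studying $\sum x^iC$ and $C\cap xC$ comes from
that paper. The submodules in Lemma~\ref{lem-eval} and the use of a subleading
coefficient go back to \cite[Remark~3.2, Lemma~2.4]{BKL}. The last step of
Lemma~\ref{lem-x} imitates Martindale's treatment \cite{M} of the identity
$cag=gac$ in prime rings. None of these results is assumed below.

\section{Conformal algebras and their modules}\label{sec2}

We fix an algebraically closed field $\Bbbk$ of characteristic zero and put
$H=\Bbbk[D]$.

\subsection{Conformal products}

\begin{defn}[\cite{K1,K2}]
An {\em associative conformal algebra\/} is an $H$-module $C$ with a
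$\Bbbk$-bilinear map $C\times C\to C[\lambda]$, written
$a\lp\lambda b=\sum_{n\ge0}\frac{\lambda^n}{n!}(a\oo n b)$, such that
\begin{gather}
Da\lp\lambda b=-\lambda(a\lp\lambda b),\qquad
a\lp\lambda Db=(D+\lambda)(a\lp\lambda b), \label{sesq}\\
(a\lp\lambda b)\lp\mu c=a\lp\lambda(b\lp{\mu-\lambda}c). \label{ass}
\end{gather}
A (left) {\em $C$-module\/} is an $H$-module $V$ with a bilinear map
$C\times V\to V[\lambda]$ satisfying the same identities with the last factor
in $V$.
\end{defn}

All conformal algebras below are associative. Subalgebras, ideals and
submodules are required to be $H$-submodules. We write $C\oo\omega V$ for the
span of all products $a\oo n v$. The algebra $C$ is {\em simple\/} if
$C\oo\omega C\ne0$ and its only ideals are $0$ and $C$. A module $V$ is {\em
irreducible\/} if $C\oo\omega V\ne0$ and its only submodules are $0$ and $V$.
It is {\em finite\/} if it is finitely generated over $H$.

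One may substitute a scalar or the operator $-D$ for $\lambda$. By
\eqref{sesq} and \eqref{ass},
\begin{equation}\label{right}
Dc\lp{-D}e=D(c\lp{-D}e),\qquad
a\lp\lambda(c\lp{-D}e)=(a\lp\lambda c)\lp{-D}e .
\end{equation}

Let $K\supseteq\Bbbk$ be a field. Call a $C$-module {\em $K$-linear\/} if it
is a vector space over $K$ on which $D$ and all the maps $v\mapsto a\oo n v$
are $K$-linear.

\begin{lem}[cf.\ \cite{DK}]\label{lem-tor}
Let $U$ be a $K[D]$-submodule of a $K$-linear $C$-module $V$, and let
$a\in C$, $v\in V$, $0\ne f\in K[D]$. If $a\lp\lambda fv\in U[\lambda]$, then
$a\lp\lambda v\in U[\lambda]$.
\end{lem}

\begin{proof}
We have $a\lp\lambda fv=f(D+\lambda)(a\lp\lambda v)$. The leading coefficient
of $f(D+\lambda)$ in $\lambda$ is a non-zero scalar, so multiplication by
$f(D+\lambda)$ is injective on $(V/U)[\lambda]$.
\end{proof}

Taking $U=0$, we see that $C$ annihilates the $K[D]$-torsion of $V$. The
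elements annihilated by $C$ form a submodule, and an ideal when $V=C$. Hence
irreducible modules and simple conformal algebras have no $H$-torsion.

\subsection{Conformal endomorphisms}

The space $M_N(K[x,y])$ is a conformal algebra over $\Bbbk$ with
\begin{equation}\label{cend}
Da=(x-y)a,\qquad a\lp\lambda b=a(x,x+\lambda)\,b(x+\lambda,y).
\end{equation}
It acts on $K[x]^N$ by
\begin{equation}\label{action}
Dv=xv,\qquad a\lp\lambda v=a(x,x+\lambda)\,v(x+\lambda).
\end{equation}
Every $K$-linear $C$-module structure on $K[x]^N$ with $D=x$ comes from a
homomorphism $\varphi:C\to M_N(K[x,y])$. Indeed, let the $j$th column of
$\varphi(a)(x,x+\lambda)$ be the $\lambda$-product of $a$ with the $j$th
standard basis vector. Then \eqref{sesq} shows that $a$ acts as $\varphi(a)$
does in \eqref{action}, and \eqref{sesq}, \eqref{ass} show that $\varphi$
respects the operations \eqref{cend}.

For $Q\in M_N(\Bbbk[y])$ put
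\[
\Cend_N=M_N(\Bbbk[x,y]),\qquad \Cend_{N,Q}=M_N(\Bbbk[x,y])\,Q(y).
\]
Since $y=x-D$, the latter is the algebra $M_N(\Bbbk[D,x])Q(x-D)$ of
\cite{Ko1}.

\section{Growth and finite modules}\label{sec3}

Let $C$ be a conformal algebra generated by a finite set $B$. Let $C_n$ be the
$H$-span of all monomials in $B$ of length at most $n$, formed with the
products $\oo{j}$ and any bracketing. Each $C_n$ is finitely generated over
$H$. By \eqref{ass}, every monomial is a linear combination of left-normed
monomials, and also of right-normed ones.

\begin{defn}[\cite{Re}]
Put $d_n=\rank_H C_n$. The {\em Gel'fand--Kirillov dimension\/} of $C$ is
$\GKdim C=\limsup_{n\to\infty}\log_n d_n$.
\end{defn}

In this section we assume that $C$ has no $H$-torsion and that
$0<\GKdim C<2$. Thus $C_n$ is free of rank $d_n$, the sequence $d_n$ is
unbounded, and $d_n=o(n^2)$.

\begin{lem}[cf.\ \cite{KL,MH}]\label{lem-word}
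Let $R$ be an ordinary associative algebra with a finite family of generators,
and let $R_n$ be the span of the non-empty words of length at most $n$ in
them. If $\dim R=\infty$ and $\dim R_n=o(n^2)$, then there is a word $w$ whose
powers $w,w^2,\dots$ are linearly independent in $R$.
\end{lem}

\begin{proof}
Order the words first by length and then lexicographically. Call a word
reduced if its value in $R$ is not a linear combination of smaller words. The
reduced words of length at most $n$ form a basis of $R_n$, and subwords of
reduced words are reduced. There are infinitely many reduced words, so by
K\"onig's lemma there is a right-infinite word $\Omega$ all of whose finite
subwords are reduced.

Let $p(n)$ be the number of distinct subwords of $\Omega$ of length $n$. This
sequence is non-decreasing, and $p(1)+\dots+p(n)\le\dim R_n=o(n^2)$. Hence
$p(n)=p(n+1)$ for some $n$, that is, each subword of length $n$ determines the
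letter that follows it. Some subword of length $n$ occurs twice, so
$\Omega=uwww\cdots$ with $w$ non-empty. All powers of $w$ are reduced.
\end{proof}

For $e\in C$ put $e^1=e$ and $e^{j+1}=e^j\lp0e$.

\begin{prop}\label{prop-element}
There is $e\in C$ such that $e^1,e^2,\dots$ are linearly independent
over~$\Bbbk$.
\end{prop}

\begin{proof}
Choose $m$ with $\deg_\lambda(b\lp\lambda a)\le m$ for all $a,b\in B$, and put
$S=\{0,1,\dots,m\}\subset\Bbbk$. For $s\in S$ and $u\in C$, let $\rho_s(u)$ be
the operator $c\mapsto c\lp s u$ on $C$, written on the right of its argument.
By \eqref{ass},
\begin{equation}\label{rho}
\rho_s(u)\,\rho_{s'}(v)=\rho_s(u\lp{s'-s}v).
\end{equation}
Let $R$ be the algebra generated by the operators $\rho_s(b)$, $s\in S$,
$b\in B$. By \eqref{rho}, a word of length $n$ in these generators equals
$\rho_s(u)$ for some $s\in S$, $u\in C_n$. We check the two hypotheses of
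Lemma~\ref{lem-word}.

A word of length between $2$ and $n+1$ equals $\rho_s(u\lp{s'-s}b)$ with
$s,s'\in S$, $b\in B$, $u\in C_n$. For $\alpha\in\Bbbk$ and $f\in H$ we have
$fu\lp\alpha b=f(-\alpha)(u\lp\alpha b)$, so the space $C_n\lp\alpha b$ has
dimension at most $d_n$. Therefore
\[
\dim R_{n+1}\le |S|\,|B|+|S|^2|B|\,d_n=o(n^2).
\]

Let $P$ be the $\Bbbk$-span of $B\cup BR$. For $c\in P$ and $a\in B$ we have
$\deg_\lambda(c\lp\lambda a)\le m$. This is clear for $c\in B$, and for
$c=u\lp s b$ with $b\in B$ it follows from
\[
(u\lp s b)\lp\lambda a=u\lp s(b\lp{\lambda-s}a).
\]
By Lagrange interpolation, the coefficients of $c\lp\lambda a$ are linear
combinations of its $m+1$ values $c\lp s a\in P$, $s\in S$. So $P$ contains
all left-normed monomials, and $C=HP$. Since $d_n$ is unbounded, $P$ is
infinite-dimensional, and hence so is $R$.

Lemma~\ref{lem-word} gives a word $w=\rho_s(e)$ with linearly independent
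powers. By \eqref{rho}, $w^j=\rho_s(e^j)$, so the $e^j$ are linearly
independent.
\end{proof}

\begin{prop}\label{prop-module}
There is a non-zero homomorphism $C\to\Cend_N$ for some $N\ge1$.
\end{prop}

\begin{proof}
Take $e$ from Proposition~\ref{prop-element}, say $e\in C_q$, and let a
variable $t$ act on $C$ by $tc=c\lp{-D}e$. By \eqref{right}, $t$ commutes with
$D$ and with left multiplications. Put $K=\Bbbk(t)$. Then
\[
W=K\otimes_{\Bbbk[t]}C
\]
is a $K$-linear $C$-module.

First, $1\otimes e$ is not a $K[D]$-torsion element. Otherwise $f(D,t)e=0$ for
some non-zero $f\in\Bbbk[D,t]$. As $C$ has no $H$-torsion, we may cancel a
power of $D$ and assume that $f(0,t)=\sum\alpha_jt^j\ne0$. Since
$t^je\equiv e^{j+1}$ modulo $DC$, we get $\sum\alpha_je^{j+1}\in DC$. But
$DC\lp0e=0$, so $\sum\alpha_je^{j+2}=0$, contrary to the choice of $e$.

Next, $W$ is finitely generated over $K[D]$. Let $W_n$ be the $K[D]$-span of
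$1\otimes C_n$, and let $r_n$ be its rank. Choose $u_1,\dots,u_{r_n}\in C_n$
with $K[D]$-independent images in $W$. The elements $t^ju_i$, $0\le j<n$, are
$H$-independent and lie in $C_{(q+1)n}$. Hence $nr_n\le d_{(q+1)n}$ and
$r_n=o(n)$. So $r_n=r_{n+1}$ for some $n$, and then $fW_{n+1}\subseteq W_n$
for some non-zero $f\in K[D]$. For $b\in B$ and $v\in W_{n+1}$ we have
$b\lp\lambda fv\in W_{n+1}[\lambda]$, and Lemma~\ref{lem-tor} gives
$b\lp\lambda v\in W_{n+1}[\lambda]$. Thus $W_{n+1}$ contains the images of all
right-normed monomials, and $W=W_{n+1}$.

The quotient of $W$ by its torsion is therefore a $K$-linear $C$-module, free
of finite rank $N$ over $K[D]$. The action on it is non-zero, because
$e\lp{-D}(1\otimes e)=t(1\otimes e)$ is not a torsion element. We obtain a
non-zero homomorphism $\varphi:C\to M_N(K[x,y])$.

Let $h\in\Bbbk[t]$ be a common denominator for the coefficients of the
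matrices $\varphi(b)$, $b\in B$. By \eqref{cend}, all matrices in $\varphi(C)$
have coefficients in $\Bbbk[t,h^{-1}]$. Choose $\tau\in\Bbbk$ such that
$h(\tau)\ne0$ and some $\varphi(b)$ does not vanish at $t=\tau$. Setting
$t=\tau$ gives the required homomorphism.
\end{proof}

\section{Simple irreducible subalgebras of $\Cend_N$}\label{sec4}

In this section $C$ is a subalgebra of $\Cend_N$ for which $V=\Bbbk[x]^N$ is
an irreducible module. Write each $a\in C$ as $\sum_i x^ia_i(y)$. All the
coefficients $a_i(y)$ together generate a left ideal of $M_N(\Bbbk[y])$. Since
$\Bbbk[y]$ is a principal ideal domain, this left ideal equals
$M_N(\Bbbk[y])Q(y)$ for some matrix $Q$. Clearly $C\subseteq\Cend_{N,Q}$.
Moreover, $\det Q\ne0$: by \eqref{action}, the vectors $v\in V$ with
$Q(x)v(x)=0$ form a submodule annihilated by $C$, and this submodule must be
zero.

For $\gamma\in\Bbbk$ put $C(x,\gamma)=\{a(x,\gamma)\mid a\in C\}$, and define
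$C(\gamma,\gamma)$ likewise. Recall Burnside's theorem: if a subalgebra
$A\subseteq M_N(\Bbbk)$ satisfies $A\xi=\Bbbk^N$ for every non-zero
$\xi\in\Bbbk^N$, then $A=M_N(\Bbbk)$.

\begin{lem}\label{lem-eval}
If $\det Q(\gamma)\ne0$, then $C(x,\gamma)=M_N(\Bbbk[x])$.
\end{lem}

\begin{proof}
Let $0\ne\xi\in\Bbbk^N$. The space $C(x,\gamma)\xi$ is a submodule of $V$,
because
\[
(x-\gamma)\,b(x,\gamma)\xi=(Db)(x,\gamma)\xi,\qquad
a\lp\lambda\bigl(b(x,\gamma)\xi\bigr)=(a\lp\lambda b)(x,\gamma)\xi .
\]
If it were zero, all the matrices $a_i(\gamma)$ would annihilate $\xi$, and so
would $Q(\gamma)$. Hence $C(x,\gamma)\xi=V$, and in particular
$C(\gamma,\gamma)\xi=\Bbbk^N$.

For $a,b\in C$ we have $a(x,y)b(y,y)=a\lp{-D}b\in C$, so
$C(x,\gamma)C(\gamma,\gamma)\subseteq C(x,\gamma)$. Thus $C(\gamma,\gamma)$ is
a subalgebra of $M_N(\Bbbk)$, and it equals $M_N(\Bbbk)$ by Burnside's
theorem. It follows that $C(x,\gamma)$ contains $C(x,\gamma)\xi\eta=V\eta$ for
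every constant row vector $\eta$. These spaces span $M_N(\Bbbk[x])$.
\end{proof}

\begin{lem}\label{lem-x}
If $C$ has infinite rank over $H$, then $xc\in C$ for some non-zero $c\in C$.
\end{lem}

\begin{proof}
Take $N^2+1$ elements of $C$ that are independent over $H$. They are dependent
over $H[x]=\Bbbk[x,y]$. Collecting powers of $x$, we get a relation
\begin{equation}\label{rel}
c_0+xc_1+\dots+x^\ell c_\ell=0,\qquad c_i\in C,\quad c_\ell\ne0.
\end{equation}
Among all relations of this form choose one with the least $\ell$. Then
$\ell\ge1$. Put $c=c_\ell$ and $g=c_{\ell-1}+\ell xc$. It suffices to show
that $g\in\Bbbk c$.

Fix $\lambda,\mu\in\Bbbk$ and $a\in C$. For $u,v\in\Cend_N$ write
\[
\langle u,v\rangle=(u\lp\lambda a)\lp\mu v
 =u(x,x+\lambda)\,a(x+\lambda,x+\mu)\,v(x+\mu,y).
\]
Then $\langle C,C\rangle\subseteq C$, $\langle xu,v\rangle=x\langle
u,v\rangle$ and $\langle u,xv\rangle=(x+\mu)\langle u,v\rangle$. Apply
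$\langle c,\cdot\rangle-\langle\cdot,c\rangle$ to \eqref{rel}:
\[
\sum_{i=0}^{\ell}\bigl((x+\mu)^i\langle c,c_i\rangle
 -x^i\langle c_i,c\rangle\bigr)=0 .
\]
This is again a relation with coefficients in $C$, and its coefficient at
$x^\ell$ cancels. By minimality of $\ell$, its coefficient at $x^{\ell-1}$
vanishes too:
\[
0=\ell\mu\langle c,c\rangle+\langle c,c_{\ell-1}\rangle
  -\langle c_{\ell-1},c\rangle=\langle c,g\rangle-\langle g,c\rangle .
\]
Since $\lambda$ and $\mu$ were arbitrary, we obtain the polynomial identity
\begin{equation}\label{mart}
c(x,z)\,a(z,w)\,g(w,y)=g(x,z)\,a(z,w)\,c(w,y),\qquad a\in C.
\end{equation}

By Lemma~\ref{lem-eval}, there are $N^2$ elements of $C$ whose values at some
point $(\gamma,\gamma)$ are the matrix units. So the matrices $a(z,w)$,
$a\in C$, span $M_N(\Bbbk(z,w))$ over $\Bbbk(z,w)$, and \eqref{mart} remains
true with any matrix unit in place of $a(z,w)$. In terms of matrix entries,
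\[
c_{pi}(x,z)\,g_{jq}(w,y)=g_{pi}(x,z)\,c_{jq}(w,y)
\qquad\text{for all } p,i,j,q.
\]
Choosing $p$, $i$ and a point $(x,z)\in\Bbbk^2$ with $c_{pi}(x,z)\ne0$, we get
$g\in\Bbbk c$.
\end{proof}

\begin{thm}[cf.\ \cite{Ko2}]\label{thm-irr}
If $C$ is simple and has infinite rank over $H$, then $C=\Cend_{N,Q}$.
\end{thm}

\begin{proof}
The $H$-module $\{c\in C\mid xc\in C\}$ is an ideal of $C$, since
\[
x(c\lp\lambda a)=(xc)\lp\lambda a,\qquad
x(a\lp\lambda c)=a\lp\lambda(xc)-\lambda(a\lp\lambda c).
\]
It is non-zero by Lemma~\ref{lem-x}, so it equals $C$. Thus $C$ is a module
over $H[x]=\Bbbk[x,y]$. We may therefore substitute $\lambda=\gamma-x$ into
$a\lp\lambda b\in C[\lambda]$, which gives
\[
a(x,\gamma)\,b(\gamma,y)\in C,\qquad a,b\in C,\quad\gamma\in\Bbbk .
\]
By Lemma~\ref{lem-eval}, $M_N(\Bbbk)\,b(\gamma,y)\subseteq C$ for all but
finitely many $\gamma$. Interpolation in $\gamma$ shows that
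$M_N(\Bbbk)\,b_i(y)\subseteq C$ for every coefficient $b_i$ of every
$b\in C$. Hence $M_N(\Bbbk[x,y])\,b_i(y)\subseteq C$, and
$\Cend_{N,Q}\subseteq C$ by the definition of $Q$.
\end{proof}

\section{Classification theorem}\label{sec5}

The theorem stated in Section~\ref{sec1} is contained in the following one.

\begin{thm}\label{thm-main}
Let $C$ be a simple finitely generated associative conformal algebra with
$0<\GKdim C<2$. Then $C\simeq\Cend_{N,Q}$ for some $N\ge1$ and some
$Q\in M_N(\Bbbk[y])$ with $\det Q\ne0$.
\end{thm}

\begin{proof}
Being simple, $C$ has no $H$-torsion. Proposition~\ref{prop-module} provides a
finite module $V_0$ with $V_1=C\oo\omega V_0\ne0$. Since $C\oo\omega C=C$, we
have $C\oo\omega V_1=V_1$. The module $V_1$ is Noetherian over $H$, so it has
a maximal proper $C$-submodule. The corresponding quotient $V$ satisfies
$C\oo\omega V=V\ne0$. Thus $V$ is finite and irreducible, hence torsion-free,
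hence free of some rank $N\ge1$ over $H$.

The resulting homomorphism $C\to\Cend_N$ is non-zero and therefore injective.
Its image is simple, acts irreducibly, and has infinite rank over $H$ because
$\GKdim C>0$. By Theorem~\ref{thm-irr}, this image is $\Cend_{N,Q}$ with
$\det Q\ne0$.
\end{proof}

The isomorphisms between the algebras $\Cend_{N,Q}$ are determined in
\cite{BKL}.

\end{document}
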